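\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\ZZ}{\mathbb Z}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title[Perfect shuffles: classification, diameter and mixing]{Perfect shuffles with a transitive pile group:\\ classification, diameter and mixing time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cut a deck of $N=kn$ cards into $k$ equal piles, permute the piles by an element of a group $P\le\Sym(k)$, and interleave them perfectly. We determine the group generated by these shuffles for every transitive $P$, provided that $n$ is large in terms of $k$ and that $k$ and $n$ are not powers of a common integer. Apart from signs, central symmetry is the only obstruction. We also show that $N(\log N)^{O(1)}$ random perfect shuffles mix the deck, and that the diameter of the group has order exactly $N\log N$ when the power of $k$ dividing $n$ is bounded. These bounds include the classical in- and out-shuffles. The proofs use neither the classification of finite simple groups nor computation.
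\end{abstract}
\maketitle

\section{Introduction}

Let $k,n\ge2$, $N=kn$, $[h]=\{0,\dots,h-1\}$ and $\Omega=[N]$. Permutations act on the right. For $i\in[n]$, $j\in[k]$ and $\tau\in\Sym(k)$ put
\[
(i+jn)\sigma=ki+j,\qquad (i+jn)\rho_\tau=i+j^\tau n .
\]
For $P\le\Sym(k)$, the \emph{$P$-shuffles} are the permutations $\rho_\tau\sigma$ with $\tau\in P$. They generate the \emph{shuffle group} $\Sh(P,n)$. There are two basic questions: which orders of the deck can be reached, and how many shuffles does it take?

\subsection*{Previous work}
Diaconis, Graham and Kantor \cite{DGK} determined $\Sh(\Sym(2),n)$. After work of Medvedoff and Morrison \cite{MM} and of Amarra, Morgan and Praeger \cite{AMP}, the groups $\Sh(\Sym(k),n)$ were determined by Xia, Zhang, Zhang and Zhu \cite{XZZZ}. The problem for general $P$ was posed in \cite{AMP}. That paper proves primitivity when $P$ is primitive and not regular, and treats a family of elementary abelian $2$-groups. The strongest classification so far is that of Marsh \cite{Marsh}, for the groups $P$ that contain the particular cycle $(0,1,\dots,k-1)$. Both \cite{XZZZ} and \cite{Marsh} depend on the classification of finite simple groups.

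The second question is understood for a single card \cite{DG}. For the whole deck I know only of general bounds. The diameter is quasipolynomial in $N$ by Helfgott and Seress \cite{HS}. For alternating and symmetric groups it is polynomial if a generator moves at most $63\%$ of the points \cite{BBS,BGH}.

\subsection*{Results}
Let $R\colon j\mapsto k-1-j$ reverse the piles, and let $z\colon x\mapsto N-1-x$ reverse the deck. Then $z$ commutes with $\sigma$, and $z\rho_\tau z=\rho_{R\tau R}$. For transitive $P$ put
\[
Z=\begin{cases}\langle z\rangle&\text{if $P$ centralises $R$,}\\ 1&\text{otherwise,}\end{cases}
\qquad W=C_{\Sym(\Omega)}(Z).
\]
Thus $\Sh(P,n)\le W$. If $Z=1$, the derived group $W'$ is $\Alt(N)$. If $Z\neq1$, then $R$ has no fixed point, so $k$ is even. In that case $W=C_2\wr\Sym(N/2)$, and $W'=C_2^{N/2-1}\rtimes\Alt(N/2)$ has index $4$.

For each $k\ge 2$ there are positive constants $n_0,c,C$ such that the three theorems below hold under the following hypothesis.
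\begin{quote}
\textbf{(H)} $P\le\Sym(k)$ is transitive, $n\ge n_0$, and $k$ and $n$ are not powers of a common integer.
\end{quote}
Write $G=\Sh(P,n)$ and $n=k^st$ with $k\nmid t$. Note that $s+1\le\log_kN$.

\begin{mainthm}[Classification]\label{A}
$W'\le G\le W$. In particular, $G$ contains $\Alt(N)$ if and only if $P$ does not centralise $R$.
\end{mainthm}

Hence $G$ is determined by the signs of the generators on $\Omega$ and on $\Omega/Z$. For example, let $\theta$ be any $k$-cycle. Then, under (H), the two shuffles $\sigma$ and $\rho_\theta\sigma$ generate $\Alt(N)$ or $\Sym(N)$ unless $k$ is even and $\theta^{k/2}=R$. This answers \cite[Question 5.4]{XZZZ} for all $k$-cycles in this range.

\begin{mainthm}[Diameter]\label{B}
With respect to the $P$-shuffles and their inverses,
\[
cN\log N\le\operatorname{diam}G\le C(s+1)^2N\log N .
\]
\end{mainthm}

The next theorem uses no inverse shuffles. Let $G_1=\langle W',\rho_\tau:\tau\in P\rangle$, a subgroup of index at most $2$ in $G$. Every product of $T$ shuffles lies in $\sigma^TG_1$.

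\begin{mainthm}[Mixing]\label{C}
Let $X_T$ be a product of $T$ independent uniformly random $P$-shuffles. If $T\ge C(s+1)^4N(\log N)^5$, then
\[
\bigl|\,|G_1|\Pr(X_T=g)-1\bigr|\le 1/N\qquad\text{for every }g\in\sigma^TG_1 .
\]
\end{mainthm}

Since $X_T$ takes at most $|P|^T$ values, order $N\log N$ shuffles are necessary. So Theorem~\ref{C} is sharp up to logarithmic factors. For $k=2$ it applies to in- and out-shuffles chosen by a fair coin, on any large even deck whose size is not a power of $2$.

The arithmetic condition in (H) cannot be dropped. If $k=\ell^e$, $n=\ell^f$ and $P=C_\ell^{\,e}$ acts on base-$\ell$ digits, then $G\le C_\ell\wr C_{e+f}$. We do not make $n_0$ explicit, so Theorem~\ref{A} does not replace \cite{DGK,XZZZ,Marsh} for small decks. We do not treat intransitive $P$.

\subsection*{Method}
Away from a sparse set of positions, a suitable bounded family of elements of $G$ acts like a periodic, virtually abelian group on an infinite strip (Section~\ref{model}). A maximum principle shows that the translations in this group move two cards independently, unless certain digits of the cards agree up to reversal (Section~\ref{rigid}). This lets us move any two cards quickly to prescribed places (Section~\ref{pairs}). Some relation of the periodic group fails at the exceptional positions, and from it we build an element of bounded support (Section~\ref{seed}). The theorems follow in Sections~\ref{finish} and~\ref{mix}.

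\section{Digits}\label{digits}

We assume (H) throughout. ``Bounded'', ``constant'' and $O(\cdot)$ refer to bounds depending only on $k$, and $n$ is large in terms of all constants. Put $q=N-1$, and let $\|\cdot\|$ denote distance to the nearest integer. Elements of $\Omega$ are called \emph{cards}. A pair of cards $(x,y)$ is \emph{proper} if $y\notin xZ$.

A word in $\sigma^{\pm1}$ and the $\rho_\tau$ $(\tau\in P)$ is \emph{cheap} if it has $O((s+1)^2)$ letters, of which $O(1)$ are of the form $\rho_\tau$. A product of $O(\log N)$ cheap words, or the element it represents, is \emph{short}. Inverses and bounded products of short words are short.

We have $x\sigma=kx-\lfloor x/n\rfloor q$. So $\sigma$ fixes $0$ and $q$, and it multiplies by $k$ modulo $q$. For $i\in\ZZ$ and $h\geq 0$ define
\[
d_i(x)=(x\sigma^{-i}\bmod k)\in[k],\qquad w_h(x)=\sum_{0\le i<h}d_i(x)k^i .
\]
Then $d_{-1}(x)=\lfloor x/n\rfloor$ and $d_i(xz)=k-1-d_i(x)$. Iterating $k\cdot(x\sigma^{-1})=x+d_0(x)q$ gives
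\begin{equation}\label{e:digits}
x\sigma^{-h}=\frac{x+w_h(x)q}{k^h},\qquad w_h(x)\equiv-q^{-1}x \pmod{k^h},\qquad \frac xq=\sum_{i\ge1}\frac{d_{-i}(x)}{k^{i}} .
\end{equation}
In particular, $w_h(x)=x\bmod k^h$ when $k^h\mid N$.

As in \cite{XZZZ,Marsh}, we use the conjugates $g_i(\tau)=\sigma^{-i-1}\rho_\tau\sigma^{i+1}$, which we call \emph{gates}. They satisfy
\begin{equation}\label{e:gate}
xg_i(\tau)\equiv x+k^i\bigl(d_i(x)^\tau-d_i(x)\bigr)\pmod q,\qquad d_i(xg_i(\tau))=d_i(x)^\tau .
\end{equation}
The group $P^h$ acts transitively on $[k^h]$, digit by digit. For $\tau=(\tau_{h-1},\dots,\tau_0)\in P^h$ put
\[
S_\tau=\rho_{\tau_{h-1}}\sigma\cdots\rho_{\tau_0}\sigma,\qquad
b_\tau=\sigma^{-h}S_\tau=g_{h-1}(\tau_{h-1})\cdots g_0(\tau_0).
\]
Let $\tau$ be uniformly random. By induction on $h$ and transitivity of $P$,
\begin{equation}\label{e:random}
xS_\tau\equiv k^hx+j\pmod N,\qquad xS_\tau^{-1}=\lfloor (x+j'N)/k^h\rfloor ,
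\end{equation}
where each of $j,j'$ is uniform on $[k^h]$. Adding a multiple of $k^i$ to a card does not change $d_0,\dots,d_{i-1}$. So \eqref{e:gate} gives
\begin{equation}\label{e:b}
xb_\tau=x-w_h(x)+w_h(x)^\tau\qquad\text{if }k^h\le x\le q-k^h,\text{ or if }k^h\mid N .
\end{equation}
In the second case, the digit formula in \eqref{e:gate} removes the ambiguity between $0$ and $q$.

\begin{lemma}\label{separate}
Every proper pair is mapped by a short element to a pair $(x,y)$ such that $\|(y-x')/q\|\ge1/(2k^5)$ for all $x'\in xZ$.
\end{lemma}

\begin{proof}
If $q\nmid\delta$, then $\|k^i\delta/q\|\ge1/(2k)$ for some $0\le i\le\log_kq$. This settles the case $Z=1$, except for the pair $\{0,q\}$, to which we first apply a $\rho_\tau$ with $0^\tau=1$.

Let $Z\ne1$. Then $q\nmid x+y$, so we may assume $\|(x+y)/q\|\ge1/(2k)$. We may also assume $\|(y-x)/q\|<1/(2k)$, as otherwise we are done. These inequalities force $|y-x|<q/(2k)$. Write $y-x=k^h\delta$ with $k\nmid\delta$. For every $\tau\in P^h$ we have $yS_\tau^{-1}-xS_\tau^{-1}=\delta$, since the two cards are congruent modulo $k$ before each inverse shuffle.

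If $h\le3$, apply $\sigma^{-h}$. If $h\ge4$, use \eqref{e:random} to apply an $S_\tau^{-1}$ taking $x$ to within $N/32+1$ of $N/4$; here $|\delta|\le N/64$. In both cases the new pair has $y-x=\delta$ and $\|(x+y)/q\|\ge1/(2k^4)$.

Now apply $\sigma^{-1}$. Then $\|(x+y)/q\|\ge1/(2k^5)$. Any integer $\delta'$ congruent to the new difference satisfies $k\delta'\equiv\delta\pmod q$ and $k\delta'\ne\delta$. Hence $|\delta'|\ge q/(2k)$.
\end{proof}

\section{A periodic model}\label{model}

Put $D=4k^7$ and $E=D!$, and let $m_0$ be least with $2^{m_0}>2kE$. There are two cases.
\begin{itemize}
\item \emph{Case I: $s<2m_0$.} Put $r=s+7$, and let $m$ be least with $2^{m-s-1}\ge2k^r$.
\item \emph{Case II: $s\ge2m_0$.} Put $r=7$ and $m=m_0$.
\end{itemize}
In both cases $m$ is bounded and $m>r$. Put $K=k^m$ and $\varepsilon=1/(4k(m+1))$. We shall use the elementary fact that
\begin{equation}\label{e:gcd}
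k^h/\gcd(k^h,t')\ge2^h\qquad\text{whenever }k\nmid t'.
\end{equation}
In Case I put $\lambda=1$ and $e=0$. In Case II take $\lambda$ and $e$ from the next lemma, which is where the arithmetic condition in (H) is used.

\begin{lemma}\label{arith}
In Case II there are integers $\lambda>0$ and $e$ with
\[
\lambda\equiv k^e\pmod q,\qquad |e|=O(s^2),\qquad kK\mid\lambda,\qquad\lambda\le N^{1-\varepsilon},
\]
such that $\vartheta=((K\lambda)^{-1}\bmod q)/q$ satisfies $\|E\vartheta\|\ge1/(2k)$.
\end{lemma}

\begin{proof}
We shall choose a positive multiple $\lambda_1$ of $kK^2$ that is congruent to a power of $k$ modulo $q$. For $h\ge0$ let $u_h$ be a residue of least absolute value of $E(\lambda_1k^h)^{-1}$ modulo $q$. We look for $h$ with $|u_h|\ge q/(2k)$, and then take $\lambda=\lambda_1k^h/K$. If no $h\le h_1$ works, then $u_{h-1}=ku_h$ for $1\le h\le h_1$, so $k^{h_1}\mid u_0$. Note that $t^{-1}\equiv k^{s+1}\pmod q$, and that $s+1\ge\frac34\log_kN$ if $t<N^\varepsilon$.

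(a) \emph{Suppose that $t\ge N^\varepsilon$, or that every prime factor of $t$ divides $k$.} We claim that there is an integer $t'=t^f/k^g$, with $0\le f=O(s)$ and $0\le g=O(s^2)$, such that
\[
k\nmid t',\qquad t'\ge N^\varepsilon,\qquad kK^2t'\mid N .
\]
If $t\ge N^\varepsilon$, take $t'=t$. Otherwise let $t_f$ be $t^f$ divided by the largest power of $k$ dividing it. By (H), there are primes $p,p'$ dividing $k$ whose valuations satisfy $\nu_p(t)/\nu_p(k)<\nu_{p'}(t)/\nu_{p'}(k)$. Hence $\nu_{p'}(t_f)\ge f/\nu_p(k)$, and so $t_f\ge2^{f/k}$. Also $t_{f+1}\le t\,t_f$. Therefore $N^\varepsilon\le t_f\le N^{2\varepsilon}$ for some $f=O(s)$. Each prime occurs in this $t_f$ with exponent at most $2\varepsilon\log_2N\le\frac12\log_kN$. So $t_f\mid k^{s-2m}$, which proves the claim.

Take $\lambda_1=N/t'\equiv k^{g+f(s+1)}$. Then $u_0=Et'$, which is not divisible by $k^m$, by \eqref{e:gcd}. So some $h\le m$ works, and $\lambda\le\lambda_1\le N^{1-\varepsilon}$.

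(b) \emph{Suppose that $t<N^\varepsilon$, and that a prime $p$ divides $t$ but not $k$.} Take $\lambda_1=kK^2t^{m+1}$, and let $h_1$ be least with $k^{h_1}>\lambda_1+E$. Then $k^{h_1}=O(N^{1/(4k)})$, so $k^{h_1}\mid N$. Write $\lambda_1u_0=E+jq$, where $|j|\le\lambda_1$. If $k^{h_1}\mid u_0$, then $j\equiv E\pmod{k^{h_1}}$, so $j=E$ and $\lambda_1\mid EN$. This gives $p^m\mid E$, contradicting $2^m>E$. So some $h\le h_1$ works. We then have $\lambda=O(N^{1/(2k)})$, and we can take $|e|=O(s)$.
\end{proof}

For real $x$, let $\dep(x)$ be the distance from $x$ to $(q/\lambda)\ZZ$. The spacing $q/\lambda$ tends to infinity with $n$. For a card $x$ with $Y=x\sigma^e$ we have
\begin{equation}\label{e:depth}
\dep(x)=\min(Y,q-Y)/\lambda,\qquad \dep(x\sigma)\le k\dep(x).
\end{equation}

Given a function $o\colon[K]\to\ZZ/K\ZZ$, let $\Pi_j$ be the partition of $\ZZ$ into \emph{blocks} of $K$ consecutive integers whose first elements are congruent to $-o(j)$. A \emph{cut} is the first element of a block of some $\Pi_j$. We call $o$ \emph{dense} if consecutive cuts differ by at most $K/(2k^r)$. Unless stated otherwise, the index $\tau$ in $a_\tau$ and $b_\tau$ now ranges over $P^m$.

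\subsection*{The model in Case I}
Let $\Sigma=\ZZ$, and call it a \emph{strip}. Put $w(\xi)=-q^{-1}\xi\bmod K$ and
\[
\xi b_\tau=\xi-w(\xi)+w(\xi)^\tau .
\]
By \eqref{e:b}, this is the $K$-periodic extension of the action of $b_\tau$ in the middle of the deck. It is therefore injective, and by periodicity it is bijective. We attach to this strip the function $o(j)=jN$. Its cuts are the multiples of $\gcd(K,N)$, so it is dense by \eqref{e:gcd}. A card $x$ corresponds to the point $\alpha(x)=x$.

\subsection*{The model in Case II}
For each dense $o$ define a \emph{strip} $\ZZ\times[K]$, with $w=w(\xi,j)=(\xi+o(j))\bmod K$ and
\[
(\xi,j)a_\tau=(\xi,j^\tau),\qquad(\xi,j)b_\tau=(\xi-w+w^\tau,j).
\]
Let $\Sigma$ be the disjoint union of these finitely many strips. On the deck, put $a_\tau=\sigma^eb_\tau\sigma^{-e}$.

For $y\in[\lambda]$ put $x_y=y\sigma^{-e}$. For $\nu\in[\lambda/K]$ put $o_\nu(j)=x_{K\nu+j}\bmod K$. We check that $o_\nu$ is dense. By \eqref{e:digits}, $(x_y\bmod K)/K$ is within $1/K$ of $y\vartheta$ modulo $1$. Every $j$ with $1\le j\le D$ divides $E$, so
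\begin{equation}\label{e:theta}
\|j\vartheta\|\ge j/(2kE)>1/K\qquad(1\le j\le D).
\end{equation}
By Dirichlet's theorem, one such $j$ has $\|j\vartheta\|\le1/D$. The points $lj\vartheta$ with $0\le lj\le2kE<K$ go round the circle in steps of at most $1/D$. So consecutive cuts of $o_\nu$ differ by at most $K/D+2\le K/(2k^7)$, as required.

If $\xi\ge0$ and $y+\lambda\xi<q$, then $x_y+\xi$ is a card and
\[
(x_y+\xi)\sigma^e=y+\lambda\xi .
\]
Indeed, $\lambda x_y=y+lq$ for some $l\in[\lambda]$, which gives $x_y+\xi<q$, and the two sides are congruent modulo $q$. Every card $x\neq q$ has a unique such expression $x=x_y+\xi$. Writing $y=K\nu+j$, we let $\alpha(x)$ be the point $(\xi,j)$ in the strip of $o_\nu$.

Since $K\mid N$, formula \eqref{e:b} says that $b_\tau$ acts on the last $m$ base-$k$ digits of $x$, and that $a_\tau$ acts on those of $x\sigma^e$. Thus \emph{cards move exactly as in the model as long as the model trajectory satisfies $0\le y+\lambda\xi<q$.}

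\subsection*{Properties of both models}
A \emph{local word} is a word in the $b_\tau^{\pm1}$ and, in Case II, the $a_\tau^{\pm1}$. It acts both on $\Omega$ and on $\Sigma$. A local word of bounded length is cheap and is a product of boundedly many gates. Let $\Gamma$ be the group of permutations of $\Sigma$ given by local words.

For fixed $k$ there are only finitely many models. Consequently, \emph{any word chosen in terms of the model alone has bounded length.}

Write $\xi(\alpha)$ for the $\ZZ$-coordinate of $\alpha\in\Sigma$, and $\alpha+v$ for the point obtained by adding $v$ to that coordinate. We have $w(\alpha(x))=w_m(x)$. For a local word $g$ with $l$ letters, the descriptions above give
\begin{equation}\label{e:chart}
\dep(x)>(l+1)K\ \text{ and }\ \alpha(x)g=\alpha(x)+v\quad\Longrightarrow\quad xg=x+v .
\end{equation}

Let $\tau,\tau'$ be independent and uniform. Put $\omega=b_\tau^{-1}b_{\tau'}$ in Case I and $\omega=a_\tau b_{\tau'}$ in Case II. The possible values of $\omega$ generate $\Gamma$, and
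\begin{quote}
$(*)$\quad $\xi(\alpha\omega)$ is distributed as a uniform element of the $\Pi_j$-block containing $\xi(\alpha)$, where $j\in[K]$ is uniform.
\end{quote}
This is immediate in Case II. In Case I we have $\omega=S_\tau^{-1}S_{\tau'}$ on the deck, so $(*)$ follows from \eqref{e:random} in the middle of the deck, and then everywhere by periodicity.

The partitions $\Pi_j$ are not all equal, so any two consecutive integers share a block. Hence $\Gamma$ is transitive on each strip.

The group $\Gamma$ commutes with $\alpha\mapsto\alpha+K$. Let $A$ be the kernel of its action on the finite set of points of $\Sigma$ modulo this shift. For $g\in A$ write $\alpha g=\alpha+v_\alpha(g)$. Each $v_\alpha\colon A\to K\ZZ$ is a homomorphism, and $v_{\alpha+K}=v_\alpha$. So $A$ is free abelian of finite rank and has finite index in $\Gamma$. It follows that $\Gamma$ is finitely presented and that all its subgroups are finitely generated. Since the strips are infinite orbits, every $v_\alpha$ is nonzero.

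\section{Rigidity}\label{rigid}

Regard elements of $[K]$ as strings of $m$ digits. Write $w\sim w'$ if $w'$ has the same leading $r$ digits as $w$, or if $Z\ne1$ and $w'$ has the same leading $r$ digits as $K-1-w$. Every class of this equivalence relation has size $|Z|K/k^r$, because $k$ is even when $Z\ne1$.

\begin{lemma}\label{rigidity}
If $v_\alpha$ and $v_{\alpha'}$ are proportional, then $w(\alpha)\sim w(\alpha')$.
\end{lemma}

\begin{proof}
For the strip containing $\alpha$, let $H(\xi)$ be the average over $j\in[K]$ of the midpoint of the $\Pi_j$-block containing $\xi$. Then $H$ is nondecreasing, $H(\xi+K)=H(\xi)+K$, and $H(\xi-1)<H(\xi)$ whenever $\xi$ is a cut. The function $H(\xi)-\xi$ sums to zero over any $K$ consecutive integers, so the mean of $H$ over a block is the midpoint of that block. By $(*)$,
\[
\mathbb E\,H(\xi(\beta\omega))=H(\xi(\beta))\qquad\text{for every point $\beta$ of the strip.}
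\]
Define $H'$ in the same way for the strip containing $\alpha'$.

Suppose that $v_{\alpha'}=\kappa v_\alpha$, where necessarily $\kappa\ne0$. Put
\[
F(g)=H'(\xi(\alpha'g))-\kappa H(\xi(\alpha g))\qquad(g\in\Gamma).
\]
Then $F(hg)=F(g)$ for $h\in A$, and $\mathbb E\,F(g\omega)=F(g)$. Thus $F$ is harmonic for an irreducible random walk on the finite group $\Gamma/A$. By the maximum principle it is constant.

Write $w=w(\alpha)$, $w'=w(\alpha')$, $\xi_0=\xi(\alpha)-w$ and $\xi_0'=\xi(\alpha')-w'$. Taking $g=b_\tau$, we find that
\[
H'(\xi_0'+w'^{\,\tau})-\kappa H(\xi_0+w^\tau)\quad\text{does not depend on }\tau .
\]
Let $u(\tau)=w'^{\,\tau}$ if $\kappa>0$, and $u(\tau)=K-1-w'^{\,\tau}$ if $\kappa<0$. Suppose that $0\le l\le K$ and that $\xi_0+l$ is a cut. Then $w^\tau<l$ is equivalent to $H(\xi_0+w^\tau)<H(\xi_0+l)$. As $H'$ is monotone, this is equivalent to $u(\tau)<l'$, for some integer $0\le l'\le K$ independent of $\tau$. Both $w^\tau$ and $u(\tau)$ are uniform on $[K]$ for uniform $\tau$, so $l'=l$. Thus
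\[
w^\tau<l\iff u(\tau)<l .
\]

Fix the leading $r$ components of $\tau$ arbitrarily. This confines $w^\tau$ to an interval $I$ of length $K/k^r$. Choose the other components so that $w^\tau=\min I+\lfloor|I|/2\rfloor$. By density there are cuts $\xi_0+l_1$ and $\xi_0+l_2$ with
\[
\min I\le l_1\le w^\tau<l_2\le\max I+1 .
\]
Hence $u(\tau)\in I$. Since the leading $r$ digits depend only on the leading $r$ components of $\tau$, the numbers $w^\tau$ and $u(\tau)$ have the same leading $r$ digits for every $\tau$.

If $\kappa>0$, take $\tau=1$. If $\kappa<0$, the leading digits $d,d'$ of $w,w'$ satisfy $d'^{\,\pi}=(d^\pi)^R$ for all $\pi\in P$. As $P$ is transitive, it then centralises $R$. So $Z\ne1$, and $\tau=1$ again gives $w\sim w'$.
\end{proof}

\section{Moving two cards}\label{pairs}

Call a pair of cards $(x,y)$ \emph{free} if $w_m(x)\not\sim w_m(y)$. This depends only on $x$ and $y$ modulo $K$.

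\begin{lemma}\label{slide}
There are bounded $M\ge m$ and $C_0$ such that, with $\Lambda=k^M$, every free pair $(x,y)$ with both depths at least $C_0$ is mapped by cheap words to each of $(x\pm\Lambda,y)$ and $(x,y\pm\Lambda)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{rigidity}, the image of $A$ under $(v_{\alpha(x)},v_{\alpha(y)})$ has finite index in $\ZZ^2$. There are finitely many possibilities for this homomorphism. So by \eqref{e:chart} there is a constant $p\geq1$ such that local words of bounded length add $(\pm p,0)$ or $(0,\pm p)$ to any sufficiently deep free pair. Passing to a multiple, we may assume $p=k^ip'$ with $i\ge m$ and $\gcd(p',k)=1$.

Let $d,d'\in[k]$ and $\pi\in P$. By \eqref{e:digits}, we can add bounded multiples of $p$ to arrange $d_i(x)=d$ and $d_i(y)=d'$. Apply $g_i(\pi)$, and then subtract those multiples of $p$. The pair stays free throughout, and by \eqref{e:gate} its net displacement is
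\[
k^i\,(d^\pi-d,\ d'^{\,\pi}-d').
\]
Choose $d$ and $\pi$ with $d^\pi-d=\pm1$, and do this once for each $d'\in[k]$. The total displacement is $(\pm k^{i+1},0)$. The second coordinate is treated in the same way. Take $M=i+1$, and take $C_0$ large enough to allow these boundedly many moves.
\end{proof}

We call the moves of Lemma~\ref{slide} \emph{slides}.

\begin{prop}\label{twocards}
Any proper pair can be mapped to any other proper pair by a short element.
\end{prop}

\begin{proof}
Call a pair \emph{ready} if it is free and both depths are at least $C_0$.

\emph{Step 1: reaching a ready pair.} Start with the pair given by Lemma~\ref{separate}. Choose a constant $h$ with $k^h>4C_0+4$, and apply $b_\tau$ for uniform $\tau\in P^h$. By \eqref{e:random}, each card becomes uniform on a run of $k^h$ cyclically consecutive cards containing it. A card $x$ with $\dep(x\sigma^m)<C_0$ lies within $C_0/K$ of a multiple of $q/(\lambda K)$, and the run has at most $2C_0+2$ such cards. So for some $\tau$, the resulting cards $x,y$ satisfy $\dep(x\sigma^m),\dep(y\sigma^m)\ge C_0$.

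The cards have moved by $O(1)$ modulo $q$, so $\|(y-x')/q\|>k^{-7}$ for $x'\in xZ$. By \eqref{e:digits}, the strings $(d_{-1},\dots,d_{-r})$ of $y$ and $x'$ are different. Hence $(x\sigma^m,y\sigma^m)$ is ready.

\emph{Step 2: prescribing a block of digits.} Let $(x,y)$ be ready, and let $J\in\{0,1\}$ and $J'\in\{k^{m-r},k^{m-r}+1\}$. Note that $J\not\sim J'$. Slide each card away from its nearest multiple of $q/\lambda$. By \eqref{e:digits}, after boundedly many slides we can make both depths at least $C_0\Lambda$ and arrange that
\[
w_{2M}(x)=w_M(x)+\Lambda J,\qquad w_{2M}(y)=w_M(y)+\Lambda J' .
\]
Slides do not change $w_M$. Now apply $\sigma^{-M}$. The new pair $(\tilde x,\tilde y)$ has $w_M(\tilde x)=J$ and $w_M(\tilde y)=J'$, and it is ready by \eqref{e:depth}. The whole step is cheap, and by \eqref{e:digits}
\begin{equation}\label{e:contract}
\tilde x=\frac{x+w_M(x)q}{\Lambda}+O(1),\qquad \tilde y=\frac{y+w_M(y)q}{\Lambda}+O(1).
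\end{equation}

\emph{Step 3: a common target.} We choose $J_0,J_1,\ldots\in\{0,1\}$ so that $x^*=q\sum_{l\ge1}J_l\Lambda^{-l}$ has depth at least $q/(4\lambda\Lambda)$. To see that this is possible, take $l$ with $1/(2\lambda\Lambda)<\Lambda^{-l}\le1/(2\lambda)$. Whatever the other terms are, one of the two values of $J_l$ works. In the same way choose $J'_l\in\{k^{m-r},k^{m-r}+1\}$ and $y^*$.

Let $L=\lceil\log_\Lambda q\rceil$. To any ready pair, apply Step 2 successively with $(J_L,J_L'),\dots,(J_0,J_0')$. By \eqref{e:contract}, the result is a free pair within $O(1)$ of $(x^*,y^*)$, with prescribed residues modulo $\Lambda$. The depths of $x^*$ and $y^*$ tend to infinity with $n$, so any two such pairs are joined by boundedly many slides. Altogether we have used $O(\log N)$ cheap words.
\end{proof}

\section{An element of bounded support}\label{seed}

\begin{prop}\label{small}
Some short element moves only boundedly many cards and acts nontrivially on $\Omega/Z$.
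\end{prop}

\subsection*{Proof in Case I}
Take a finite presentation of $\Gamma$ on the generators $b_\tau$. By \eqref{e:chart}, each relator fixes all cards except some within a bounded distance of $0$ or $q$. So it suffices to show that some relator acts nontrivially on $\Omega/Z$.

Suppose not. Then $\Gamma$ acts on $\Omega/Z$. This action is transitive. Indeed, $K\nmid N$, so for each card $x$ there is $j\in[K]$ with $x+jN\not\equiv-1\pmod K$. By \eqref{e:random}, some $b_\tau^{-1}b_{\tau'}$ then maps $x$ to $x+1$ modulo $N$.

The subgroups $A_\xi=\ker v_\xi$ $(\xi\in\ZZ)$ are the point stabilisers of $A$ on $\Sigma$. They form a single finite conjugacy class $\mathcal A$ in $\Gamma$. Let $x=\lfloor N/4\rfloor$. Applying \eqref{e:chart} to generators of $A_\xi$ shows that $A_\xi$ fixes $xZ$ if and only if $A_\xi\le A_x$. This holds if and only if $v_\xi$ and $v_x$ are proportional, that is, $A_\xi=A_x$.

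So $xZ$ is fixed by exactly one member of $\mathcal A$, and by transitivity the same is true of every point of $\Omega/Z$. This gives an equivariant map $\Omega/Z\to\mathcal A$. Hence $|Z||\mathcal A|$ divides $N$.

On the other hand, the equivariant map $\ZZ/K\ZZ\to\mathcal A$, $\xi\mapsto A_\xi$, has fibres of size $K/|\mathcal A|$. Identify $\ZZ/K\ZZ$ with $[K]$ by $w$. By Lemma~\ref{rigidity}, each $\sim$-class is a union of fibres. Therefore $K/|\mathcal A|$ divides $|Z|K/k^r$, so $k^r$ divides $|Z||\mathcal A|$. Thus $k^r\mid N$, contradicting $r=s+7$. \qed

\subsection*{Proof in Case II}
An \emph{arc of length $\ell$} is the set of cards whose residues modulo $q$ lie in a given run of at most $\ell$ consecutive residues. We first find a relation of $\Gamma$ that fails at the card $0$.

\begin{lemma}\label{defect}
There is a cheap element $u$, a product of boundedly many gates, whose support is covered by boundedly many arcs of length $\lambda$, and such that $0u\equiv\eta\pmod q$ for an integer $\eta=O(\lambda)$ with $kK\nmid\eta$.
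\end{lemma}

\begin{proof}
Work in the strip of $o=o_0$, regarding the values of $o$ as elements of $[K]$. We have $o(0)=0$, while $o(1)$ and $o(k)$ are nonzero by \eqref{e:theta}. Choose $\tau_1,\dots,\tau_5\in P^m$ with
\[
0^{\tau_1}=1,\quad o(1)^{\tau_2}=o(1)-1,\quad 1^{\tau_3}=k,\quad (o(k)-1)^{\tau_4}=o(k),\quad k^{\tau_5}=0,
\]
and let $\gamma=a_{\tau_1}b_{\tau_2}a_{\tau_3}b_{\tau_4}a_{\tau_5}$. In the model, $\gamma$ traces a loop:
\[
(0,0)\to(0,1)\to(-1,1)\to(-1,k)\to(0,k)\to(0,0).
\]

Now follow the card $0$ on the deck, recording $Y=x\sigma^e$. The first letter gives $Y=1$. The second subtracts $1$ from $x$, so it gives $Y=N-\lambda$, a multiple of $K$. The third gives $Y=N-\lambda+0^{\tau_3}$. Since $0$ and $1$ differ only in the last digit, so do $0^{\tau_3}$ and $k$. Thus $Y\equiv f-\lambda\pmod q$, where $f=0^{\tau_3}+1$ satisfies $k<f\le2k<K$. After the fourth letter, $Y\equiv f+\lambda\xi$ for some $|\xi|\le K$. There are two possibilities.
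\begin{itemize}
\item If $\xi\ge0$, then $Y=\lambda\xi+f$. The fifth letter gives $\lambda\xi+f^{\tau_5}$, and $f^{\tau_5}\ne0$ because $f\ne k$.
\item If $\xi<0$, then $Y=N+\lambda\xi+(f-1)$. The fifth letter gives $Y\equiv\lambda\xi+(f-1)^{\tau_5}+1$.
\end{itemize}
In both cases $0\gamma\sigma^e\equiv\eta=\lambda\xi+f'$ with $1\le f'\le K$. Since $kK\mid\lambda$, we have $kK\nmid\eta$.

It remains to turn $\gamma$ into a relation of $\Gamma$. Let $\gamma_1,\dots,\gamma_l$ be local words generating the stabiliser of $(0,0)$ in $\Gamma$. This group is also the stabiliser of $(K\mu,0)$, for every integer $\mu$. Choose $\mu>0$ so large that the trajectories of $(K\mu,0)$ under the words $\gamma_i^{\pm1}$ stay in $\xi\ge0$. Since $\Pi_0\ne\Pi_1$, there is a local word $\pi$ taking $(0,0)$ to $(K\mu,0)$ along a trajectory in $\xi\ge0$. In $\Gamma$, the element $\pi^{-1}\gamma\pi$ equals a word $\gamma'$ in the $\gamma_i^{\pm1}$. All these choices depend only on the model and the strip, so all these words have bounded length.

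On the deck, $\pi$ maps $0$ to $K\mu$, and each $\gamma_i$ fixes $K\mu$. So the word $u_0=\pi\gamma'^{-1}\pi^{-1}\gamma$ maps $0$ to $0\gamma$. It is trivial in $\Gamma$, so by \eqref{e:chart} it moves only cards of bounded depth. By \eqref{e:depth}, $u=\sigma^{-e}u_0\sigma^e$ has the required properties.
\end{proof}

We shrink the support using commutators, an idea that goes back to Bochert and is central to \cite{BBS}. With $[g,h]=g^{-1}h^{-1}gh$ and $X=\supp g\cap\supp h$, one has the standard inclusion
\begin{equation}\label{e:comm}
\supp[g,h]\subseteq X\cup Xg\cup Xh .
\end{equation}

\begin{lemma}\label{shrink}
Let $\eta$ be as in Lemma~\ref{defect}, let $B$ be a constant integer, and let $1\le\ell\le N^{1-\varepsilon}$. Suppose that $u$ is short, is a product of at most $B$ gates, has $0u\equiv\eta\pmod q$, and has support covered by $B$ arcs of length $\ell$. Then there is an element with the same properties, with $B$ replaced by a larger constant and $\ell$ by $\ell'=\max(1,\ell N^{-\varepsilon})$.
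\end{lemma}

\begin{proof}
Let $i_1$ be largest with $k^{i_1}\ell\le q/4$. As $n$ is large, $i_1-B>m$. We claim that no two of the $B+1$ residues $\eta k^{-i}$, for $i_1-B\le i\le i_1$, lie in a common arc of length $\ell$. Otherwise
\[
\eta(1-k^{i-i'})\equiv k^i\delta\pmod q
\]
for some $i'<i$ in this range and some $|\delta|<\ell$. Both sides have absolute value less than $q/2$, so they are equal. Then $k^i\mid\eta$, a contradiction.

Hence we can choose $i$ in this range with $0u\sigma^{-i}\notin\supp u$. The element $u'=\sigma^{-i}u\sigma^i$ fixes $0u$ and maps $0$ to $0u\sigma^i$. Put
\[
\tilde u=\sigma^i[u^{-1},u']\sigma^{-i}=\sigma^i\,u\,u'^{-1}u^{-1}u'\,\sigma^{-i}.
\]
Then $\tilde u$ is short, it is a product of at most $4B$ gates, and $0\tilde u=0u$.

Let $X=\supp u\cap\supp u'$, so that $X\sigma^{-i}=\{x\in\supp u:x\sigma^i\in\supp u\}$. Multiplication by $k^i$ spreads an arc of length $\ell$ over at most a quarter of the circle, with spacing $k^i$. The part of it that lands in another given arc of length $\ell$ is therefore an arc of length $\ell/k^i+1=O(\ell^2/N+1)=O(\ell')$. So $X\sigma^{-i}$ is covered by boundedly many arcs of length $\ell'$.

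By \eqref{e:gate}, $u^{-1}$ and $u'$ displace cards by only boundedly many different residues modulo $q$. Thus $Xu^{-1}\sigma^{-i}$ and $Xu'\sigma^{-i}$ are covered, modulo $q$, by boundedly many translates of $X\sigma^{-i}$. Now apply \eqref{e:comm}.
\end{proof}

Start with Lemma~\ref{defect} and apply Lemma~\ref{shrink} $\lceil1/\varepsilon\rceil$ times. We reach $\ell=1$, so the resulting short element has bounded support. It maps $0$ outside $\{0,q\}$, since $0<|\eta|<q$. This completes the proof of Proposition~\ref{small}. \qed

\section{Classification and diameter}\label{finish}

Call a word \emph{balanced} if the exponents of $\sigma$ in it sum to zero. Commutators are balanced, and so are products, inverses and conjugates of balanced words.

\begin{prop}\label{local}
Every element of $W'$ that moves at most $8$ cards is given by a short balanced word.
\end{prop}

\begin{proof}
We first prove a quantitative form of Neumann's separation lemma \cite{Neu}.

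\emph{Claim. If $x\in\Omega$, and $\Delta,\Delta'\subseteq\Omega\setminus xZ$ have bounded size, then some short $g$ fixes $x$ and satisfies $\Delta g\cap\Delta'=\emptyset$.}

We use induction on $|\Delta|$. For each $y\in\Delta'$, Proposition~\ref{twocards} gives a short $h_y$ fixing $x$ with $yh_y\notin\Delta'$. Pick $\delta\in\Delta$. By induction, some short $g$ fixing $x$ maps $\Delta\setminus\{\delta\}$ outside $\Delta'\cup\bigcup_y\Delta'h_y^{-1}$. If $\delta g\notin\Delta'$, then $g$ works. If $\delta g=y\in\Delta'$, then $gh_y$ works. This proves the claim.

Take $u$ from Proposition~\ref{small}, and $x$ with $xu\notin xZ$. By the claim there is a short $g$ fixing $x$ with $\supp u\cap\supp u^g=xZ$. Then $[u,u^g]$ is supported on three $Z$-orbits, by \eqref{e:comm}, and it permutes them cyclically. Its square has order $3$.

Call an element of $W$ of order $3$ supported on three $Z$-orbits a \emph{triangle}. Triangles lie in $W'$. Conjugating by means of Proposition~\ref{twocards}, we obtain for each proper pair $(x,y)$ a short balanced triangle mapping $x$ to $y$.

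Let $x,y,y'$ lie in distinct $Z$-orbits. Two triangles mapping $x$ to $y$ and $y$ to $y'$ generate a group of bounded order. This group induces the alternating group on the $Z$-orbits that it moves. So every $3$-cycle on $\Omega/Z$ is induced by a short balanced element of $W'$ with bounded support. If $Z=1$, we are done.

Suppose $Z\ne1$. A \emph{flip} is a transposition $(x,xz)$. A product $f$ of two of our triangles maps $x$ to $xz$. By the claim, there is a short triangle $h$ with $\supp f\cap\supp h=xZ$. Then $[f,h]$ is the product of the flips on $xZ$ and $xhZ$. By Proposition~\ref{twocards}, every product of two flips is given by a short balanced word.

Finally, let $g\in W'$ move at most $8$ cards. It induces an even permutation of $\Omega/Z$, which is also induced by a short balanced $g'\in W'$ of bounded support. Then $gg'^{-1}\in W'$ is a product of a bounded even number of flips, and the result follows.
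\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
Every element of $W'$ is a product of $O(N)$ elements of $W'$ that move at most $6$ cards each. By Proposition~\ref{local}, $W'\le G$, which is Theorem~\ref{A}.

A short word has length $O((s+1)^2\log N)$ in the $P$-shuffles and their inverses, and $|G:W'|\le4$. This gives the upper bound in Theorem~\ref{B}. The lower bound follows from
\[
(2k!+1)^{\operatorname{diam}G}\ge|W'|\ge\lfloor N/2\rfloor!/2. \qedhere
\]
\end{proof}

\section{Mixing}\label{mix}

We compare the shuffle with random transpositions, following the approach of \cite{DS,DSC}. An elementary inequality for products of projections lets us do so without inverse shuffles.

Put $\bar N=N/|Z|$. Let $\mathcal C$ be the conjugacy class of $W$ consisting of the transpositions if $Z=1$, and of the elements $(x,y)(xz,yz)$ with $(x,y)$ proper if $Z\ne1$. We use the following standard facts.
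\begin{itemize}
\item The irreducible representations $\pi$ of $W$ are indexed by partitions of $\bar N$ if $Z=1$, and by pairs of partitions of total size $\bar N$ if $Z\neq1$. The dimension $d_\pi$ is the number of standard fillings of the diagram or pair of diagrams.
\item The average of $\pi$ over $\mathcal C$ is the scalar $\chi_\pi=\binom{\bar N}2^{-1}\sum(\text{column}-\text{row})$, where the sum is over all boxes.
\end{itemize}
For $\Sym(N)$ the second fact is Frobenius' formula; see \cite{DS}. For $C_2\wr\Sym(\bar N)$ it follows from that formula and the construction of the irreducibles as induced representations \cite[\S5.5]{GP}.

Let $\bar N-j(\pi)$ be the greatest length of a row or column of $\pi$. Then $j(\pi)\ge1$ unless $\pi$ is one-dimensional. The sum over boxes equals $\sum_{\rm rows}\binom{\text{length}}2-\sum_{\rm columns}\binom{\text{length}}2$. Hence $|\chi_\pi|\le(\bar N-j(\pi)-1)/(\bar N-1)$.

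A standard filling with $j(\pi)=j$ is determined by three choices: which first row or column is longest, the $j$ entries outside it, and the arrangement of those entries. So $\sum_{j(\pi)=j}d_\pi\le4\binom{\bar N}j2^jj!$. We conclude that
\begin{equation}\label{e:char}
1-\chi_\pi^2\ge j(\pi)/\bar N,\qquad\sum_{j(\pi)=j}d_\pi^2\le16(2\bar N)^{2j}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{C}]
A product of two elements of $\mathcal C$ lies in $W'$ and moves at most $8$ cards. By Proposition~\ref{local}, it is a product of at most $I=O(\log N)$ gates $\sigma^i\rho_\tau\sigma^{-i}$ with $|i|=O((s+1)^2\log N)$. The set of products of two elements of $\mathcal C$ is invariant under conjugation by $\sigma$. So we may assume that $0\le i<L$ for all the gates used, where $L=O((s+1)^2\log N)$.

Let $\pi$ be a unitary irreducible representation of $W$, acting on the right. In this proof $\|\cdot\|$ denotes the Hilbert space norm or the operator norm. Let $Q_i$ be the average of $\pi(\sigma^i\rho_\tau\sigma^{-i})$ over $\tau\in P$. It is an orthogonal projection, and
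\[
\mathbb E\,\pi(X_L)=Q_0Q_1\cdots Q_{L-1}\pi(\sigma)^L .
\]
For a unit vector $\phi_0$, put $\phi_{i+1}=\phi_iQ_i$ and
\[
\delta=1-\|\phi_L\|^2=\sum_{i<L}\|\phi_{i+1}-\phi_i\|^2 .
\]
By Cauchy--Schwarz, $\|\phi_0-\phi_{i+1}\|\le\sqrt{L\delta}$ for $i<L$. The vector $\phi_{i+1}$ is fixed by the gates $\sigma^i\rho_\tau\sigma^{-i}$, so each of them moves $\phi_0$ by at most $2\sqrt{L\delta}$. If $g$ is a product of two independent uniform elements of $\mathcal C$, it follows that
\[
2(1-\chi_\pi^2)=\mathbb E\,\|\phi_0\pi(g)-\phi_0\|^2\le4I^2L\delta .
\]
As $\phi_0$ was arbitrary, \eqref{e:char} gives
\[
\|\mathbb E\,\pi(X_L)\|\le\exp\Bigl(-\frac{j(\pi)}{4I^2L\bar N}\Bigr).
\]

For a suitable constant $C$, the hypothesis on $T$ implies $\lfloor T/L\rfloor\ge16I^2L\bar N\log(2\bar N)$. Then $\|\mathbb E\,\pi(X_T)\|\le(2\bar N)^{-4j(\pi)}$.

Let $U$ be the uniform distribution on $\sigma^TG_1$. It has the same image in the abelian group $W/W'$ as the law of $X_T$, so their Fourier transforms agree at one-dimensional representations. Since $U$ is $W'$-invariant, its transform vanishes at all other irreducibles. By Fourier inversion and \eqref{e:char}, for every $g\in W$,
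\[
|W|\,\bigl|\Pr(X_T=g)-U(g)\bigr|\le\sum_{d_\pi>1}d_\pi^2\,\|\mathbb E\,\pi(X_T)\|\le16\sum_{j\ge1}(2\bar N)^{-2j}\le\frac1N .
\]
Since $|G_1|\le|W|$, this proves the theorem.
\end{proof}

\end{document}
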